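\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\sect}[1]{\par\vspace{0.9cm}\noindent{\large\bf #1}\par\nopagebreak\vspace{0.4cm}}
\newcommand{\subsect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1:} \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:} }{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf A direct proof of the decomposition of\\[0.5ex]
abelian varieties with group action}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
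\end{center}

\begin{abstract}
\noindent
By a theorem of Lange and Recillas, an abelian variety $A$ with an action of a
finite group $G$ is isogenous to a product $B_1^{n_1}\times\ldots\times B_r^{n_r}$
indexed by the irreducible rational representations of $G$. We prove this in one
step and without idempotents, by writing down the isogeny. The $n_i$ copies of
$B_i$ are the images of a single abelian subvariety under elements of $G$. The
same computation decomposes the Prym varieties of intermediate coverings. For the
Jacobian of a curve whose quotient has genus at least 2, we deduce from one zero
of a holomorphic 1-form that no $B_i$ vanishes. The dihedral groups and the
quaternion group serve as examples.
\end{abstract}

\sect{Introduction}

\noindent
Suppose that a finite group $G$ acts on an abelian variety $A$. If $G$ is
generated by an involution $\iota$, then $A$ is isogenous to the product of two
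abelian subvarieties, which can be described in two ways. They are the images of
$1+\iota$ and $1-\iota$, and they are the identity components of the subgroups
defined by the equations $\iota a=a$ and $\iota a=-a$. The usual theory for
arbitrary $G$ generalizes the first description.
\smallskip

\noindent
Let $W_1,\ldots,W_r$ be the irreducible $\Q$-representations of $G$, and put
$D_i=\End_G(W_i)$ and $n_i=\dim_{D_i}W_i$. The main theorem of Lange and Recillas
[LR, Theorem 2.2] provides abelian subvarieties $B_i\subset A$ with
\begin{equation}
A\sim B_1^{n_1}\times\ldots\times B_r^{n_r}, \tag{1}
\end{equation}
where $B_i^{n_i}$ is isogenous to the isotypical component of $A$ belonging to
$W_i$. Donagi [D] and M\'erindol [M] had treated the groups for which every $W_i$
is absolutely irreducible. The proof in [LR] has three steps. The central
idempotents of $\Q[G]$ give the isotypical components. Wedderburn's theorem
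splits each central idempotent into primitive ones. Finally these are shown to be
conjugate, so that their images are isogenous. The account in [BL, Section 13.6]
also goes through idempotents, and Carocca and Rodr\'{\i}guez [CR] construct the
primitive ones explicitly, using a splitting field and its Galois group.
\medskip

\noindent
The purpose of this paper is to show that the second description, by equations,
makes all three steps unnecessary. Take any nonzero vector $w_i\in W_i$, and let
$B_i$ be the identity component of the group of points of $A$ which satisfy every
relation satisfied by $w_i$:
$$
B_i=\{a\in A \;:\; \alpha a=0 \text{ for all } \alpha\in\Z[G]
\text{ with } \alpha w_i=0\}^0 .
$$
The orbit of $w_i$ contains a $D_i$-basis $g_{i1}w_i,\ldots,g_{in_i}w_i$ of
$W_i$. In Section 1 we prove that
\begin{equation}
B_1^{n_1}\times\ldots\times B_r^{n_r}\lra A,\qquad
(b_{ij})\mapsto\sum_{i,j}g_{ij}b_{ij} \tag{2}
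\end{equation}
is an isogeny. Maschke's theorem and Schur's lemma reduce this to the definition
of a basis. Neither the structure of the algebra $\Q[G]$ nor characters are used.
There are also no factors to compare, since the subvarieties $g_{ij}B_i$ are
isomorphic to $B_i$ by construction. In Section 2 we read off the isotypical
decomposition and check that the $B_i$ are, up to isogeny, the factors of [LR].
\medskip

\noindent
Section 3 concerns the Jacobian of a curve $X$ with quotient map
$\pi:X\ra Y=X/G$. The second theorem of [LR], Theorem 3.1 there, says that all
$B_i$ are nonzero if $Y$ has genus $g_Y\geq2$. Its proof combines a decomposition
of $\pi_*\co_X$, relative duality, the nefness of $\pi_*\omega_{X/Y}$ and
Riemann--Roch for vector bundles. The theorem also follows from the formulas for
the multiplicities of the representations in the cohomology of $X$; see
Chevalley--Weil [CW], Rojas [Ro] and, for a topological treatment,
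Koberda--Silberstein [KS, Section 3]. Our proof computes no multiplicity, degree
or Euler characteristic, and the ramification does not enter. It rests on the
existence of a nonzero holomorphic 1-form on $Y$ vanishing at a given point. We
then decompose the Prym varieties of the intermediate coverings, which recovers
[LR, Propositions 3.7 and 3.8] with the exponents found in [CR]. Section 4
contains two examples.
\medskip

\noindent
Several of the ingredients have a history. The variety $B_i$ is
$\Hom_G(L,A)^0$ for the lattice $L=\Z[G]w_i$. Varieties of this form were
introduced for Weyl groups by Donagi [D], and their evaluation maps are studied
by Lange and Pauly [LP, Section 5]. The linear algebra behind (2) is the
classical isomorphism $\bigoplus_i\Hom_G(W_i,U)\otimes_{D_i}W_i\simeq U$, written
in a basis. Carocca, Lange and Rodr\'{\i}guez [CLR] derive equations for
subvarieties which are first defined by idempotents. For dihedral groups, sums of
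two conjugate subvarieties go back at least to Ries [Ri]. Fibres over the zeros
of a 1-form are used for unramified coverings in [KS, Section 2]. What we have
not seen elsewhere is the proof of (1) for all $G$ by means of the map (2), and
the proof of nonvanishing by means of Lemma 3.2.
\medskip

\noindent
As in [LR], all varieties are defined over $\C$, and $G$ acts on $A$ by group
automorphisms.

\sect{1. The isogeny decomposition}

\noindent
We use two facts from representation theory. By {\it Maschke's theorem} every
$\Q[G]$-module, of finite dimension or not, is a direct sum of irreducible
modules; equivalently, every submodule is a direct summand. By {\it Schur's
lemma} $D_i$ is a skew field and $\Hom_G(W_i,W_k)=0$ for $i\neq k$.

For a subset $S\subset\Z[G]$ and a $\Z[G]$-module $U$ write
$$
U[S]=\{u\in U\;:\;\alpha u=0\text{ for all }\alpha\in S\}.
$$
Let $A=T/\Lambda$ be an abelian variety with $G$-action. We regard its tangent
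space $T=T_0A$ as a $\Q[G]$-module. The subgroup $A[S]$ is Zariski closed, so its
identity component $A[S]^0$ is an abelian subvariety, and
\begin{equation}
T_0\big(A[S]^0\big)=T[S]. \tag{1.1}
\end{equation}
Indeed, for $v\in T$ the image of $\C v$ in $A$ is killed by $\alpha$ if and only
if $\C\alpha v\subset\Lambda$, that is, $\alpha v=0$.

For each $i$ fix a vector $0\neq w_i\in W_i$ and put
$$
I_i=\{\alpha\in\Z[G]\;:\;\alpha w_i=0\},\qquad B_i=A[I_i]^0 .
$$
As $W_i$ is irreducible, the orbit $Gw_i$ spans it over $\Q$, and a fortiori over
$D_i$. So we can choose $g_{i1},\ldots,g_{in_i}\in G$ such that the vectors
$g_{ij}w_i$ form a $D_i$-basis of $W_i$.

\begin{stmt}{Lemma 1.1}
$W_i[I_i]=D_iw_i$, and $W_k[I_i]=0$ for $k\neq i$.
\end{stmt}

\begin{pf}
Let $u\in W_k[I_i]$. Clearing denominators, we see that every $\alpha\in\Q[G]$
which kills $w_i$ kills $u$. Hence $\alpha w_i\mapsto\alpha u$ is a well defined
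$G$-map $d:W_i\ra W_k$ with $u=dw_i$, and $d=0$ unless $k=i$. Conversely $I_i$
kills $D_iw_i$, because $D_i$ commutes with $G$.
\end{pf}

\begin{stmt}{Theorem 1.2}
The homomorphism
$$
\mu:B_1^{n_1}\times\ldots\times B_r^{n_r}\lra A,\qquad
(b_{ij})\mapsto\sum_{i,j}g_{ij}b_{ij}
$$
is an isogeny.
\end{stmt}

\begin{pf}
For any $\Q[G]$-module $U$ consider the map
$$
\mu_U:\bigoplus_{i=1}^r U[I_i]^{n_i}\lra U,\qquad
(u_{ij})\mapsto\sum_{i,j}g_{ij}u_{ij}.
$$
By (1.1) the differential of $\mu$ is $\mu_T$, so it suffices to show that every
$\mu_U$ is bijective. The formation of $\mu_U$ commutes with direct sums, so by
Maschke's theorem we may take $U=W_k$. By Lemma 1.1 the map is then
$$
(D_kw_k)^{n_k}\lra W_k,\qquad
(d_jw_k)_j\mapsto\sum_j g_{kj}d_jw_k=\sum_j d_j\,(g_{kj}w_k).
$$
This is bijective, since the $g_{kj}w_k$ form a $D_k$-basis of $W_k$.
\end{pf}

\sect{2. Isotypical components and other subvarieties}

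\noindent
Let $U_i\subset T$ be the sum of all $\Q[G]$-submodules isomorphic to $W_i$, so
that $T=U_1\oplus\ldots\oplus U_r$, and put
$$
A_i=\mu(B_i^{n_i})=g_{i1}B_i+\ldots+g_{in_i}B_i .
$$
The next proposition says that the $A_i$ are the {\it isotypical components} of
$A$.

\begin{stmt}{Proposition 2.1}
{\rm (a)} $T_0A_i=U_i$. In particular $A_i$ is $G$-stable and independent of all
choices, and $\Hom_G(A_i,A_k)=0$ for $i\neq k$.

\noindent
{\rm (b)} The map $\mu:B_i^{n_i}\ra A_i$ and the addition map
$A_1\times\ldots\times A_r\ra A$ are isogenies.
\end{stmt}

\begin{pf}
In the proof of Theorem 1.2 we saw that $\mu_U(U[I_i]^{n_i})$ equals $U$ for
$U=W_i$ and is zero for the other irreducible $U$. Writing $T$ as a direct sum of
irreducible modules, we get $T_0A_i=U_i$. The rest of (a) follows, because an
abelian subvariety is determined by its tangent space, a homomorphism is
determined by its differential, and $\Hom_G(U_i,U_k)=0$. Both maps in (b) have
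bijective differentials.
\end{pf}

\noindent
The proof of Theorem 1.2 applies equally to the subvariety $A[S]^0$ for any
subset $S\subset\Z[G]$. Note that $W_i[S]$ is a $D_i$-subspace of
$W_i=\Q[G]w_i$. After clearing denominators, it has a $D_i$-basis of the form
$\alpha_{i1}w_i,\ldots,\alpha_{is_i}w_i$ with $\alpha_{ij}\in\Z[G]$.

\begin{stmt}{Proposition 2.2}
The map $(b_{ij})\mapsto\sum\alpha_{ij}b_{ij}$ is an isogeny
$$
B_1^{s_1}\times\ldots\times B_r^{s_r}\lra A[S]^0,
\qquad s_i=\dim_{D_i}W_i[S].
$$
\end{stmt}

\begin{pf}
We have $S\alpha_{ij}\subset I_i$, so $\alpha_{ij}$ maps $U[I_i]$ into $U[S]$ for
every $\Z[G]$-module $U$. Hence the map is well defined, and its differential is
the case $U=T$ of the map $\bigoplus_iU[I_i]^{s_i}\ra U[S]$ given by the same
formula. As before, it suffices to check bijectivity for $U=W_k$. Then the map is
$(d_jw_k)_j\mapsto\sum_jd_j(\alpha_{kj}w_k)$, and the $\alpha_{kj}w_k$ form a
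$D_k$-basis of $W_k[S]$.
\end{pf}

\noindent
{\bf Remark 2.3:} We compare with the definitions of [LR]. For an idempotent
$p\in\Q[G]$ choose an integer $m>0$ with $mp\in\Z[G]$ and put $\IM(p)=(mp)A$.
This subvariety has tangent space $pT$, so it equals $A[S]^0$ for
$S=\{m-mp\}$.

In [LR] the $i$-th isotypical component is $\IM(e_i)$, where $e_i$ is the central
idempotent acting as $1$ on $W_i$ and as $0$ on the other $W_k$. Since
$e_iT=U_i$, this is our $A_i$. The $i$-th factor in [LR] is $\IM(p)$, where $p$
acts on $W_i$ as a projection onto a $D_i$-line and as $0$ on the other $W_k$.
Since $W_k[S]=pW_k$, Proposition 2.2 gives $\IM(p)\sim B_i$. So the results above
contain Propositions 1.1 and 2.1 and Theorem 2.2 of [LR], with the same
components and, up to isogeny, the same factors.

\sect{3. Application to Jacobians}

\noindent
Let $X$ be a smooth connected projective curve, $G$ a finite group of
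automorphisms of $X$, and $\pi:X\ra Y=X/G$ the quotient map. An element $g\in G$
acts on divisors, functions, forms and cohomology by $(g^{-1})^*$. We take
$A=JX$, so that
$$
T=H^1(X,\co_X)=H^0(X,\omega_X)^{\vee}
$$
as $G$-modules. A $G$-invariant hermitian inner product on $H^0(X,\omega_X)$
gives a conjugate linear, equivariant bijection of this space with its dual.
Hence
\begin{equation}
H^0(X,\omega_X)\simeq T\quad\text{as $\Q[G]$-modules.} \tag{3.1}
\end{equation}

\begin{stmt}{Theorem 3.1}
If $g_Y\geq2$, then $B_i\neq0$ for $i=1,\ldots,r$.
\end{stmt}

\noindent
The idea is to place the regular representation between two copies of $T$.

\begin{stmt}{Lemma 3.2}
If $g_Y\geq2$, there is an exact sequence of $\Q[G]$-modules
$$
T'\lra\C[G]\lra T
$$
in which $T'$ is isomorphic to a submodule of $T$.
\end{stmt}

\begin{pf}
Let $y\in Y$ be a point which is not a branch point, and let $F=\pi^{-1}(y)$. The
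sequence $0\ra\co_X\ra\co_X(F)\ra\co_X(F)|_F\ra0$ gives an exact sequence of
$G$-modules
$$
H^0(X,\co_X(F))\lra H^0(F,\co_X(F)|_F)\lra H^1(X,\co_X)=T .
$$
The middle term is a direct sum of lines, one for each point of $F$, and $G$
permutes these lines simply transitively. So it is isomorphic to $\C[G]$.

Vanishing at $y$ is one linear condition on the space $H^0(Y,\omega_Y)$ of
dimension $g_Y\geq2$. Hence there is a holomorphic 1-form $\eta\neq0$ on $Y$ with
a zero at $y$. The form $\pi^*\eta$ is nonzero, $G$-invariant and vanishes on
$F$. Therefore $f\mapsto f\,\pi^*\eta$ is an injective $G$-map from
$T'=H^0(X,\co_X(F))$ to $H^0(X,\omega_X)$. Now apply (3.1).
\end{pf}

\begin{pf}[Proof of Theorem 3.1]
The module $W_i$ is a quotient of $\Q[G]\subset\C[G]$. By Maschke's theorem it
occurs in $\C[G]$, hence in $T'$ or in $T$, and so in $T$ in either case. Thus
$U_i\neq0$, and $B_i\neq0$ by Proposition 2.1.
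\end{pf}

\noindent
From now on $g_Y$ is arbitrary. For subgroups $M\subset N\subset G$ put
$X_M=X/M$ and $X_N=X/N$, and let $\vp:X\ra X_M$ and $\psi:X_M\ra X_N$ be the
natural maps. The {\it Prym variety} $P(X_M/X_N)$ is the identity component of
the kernel of the norm map $\Nm_\psi:JX_M\ra JX_N$. To decompose it, we only have
to find its equations.

\begin{stmt}{Proposition 3.3}
With $t_i=\dim_{D_i}W_i^M$ and $s_i=\dim_{D_i}W_i^M-\dim_{D_i}W_i^N$ we have
$$
JX_M\sim B_1^{t_1}\times\ldots\times B_r^{t_r}\quad\text{and}\quad
P(X_M/X_N)\sim B_1^{s_1}\times\ldots\times B_r^{s_r}.
$$
In particular, if $W_1$ is the trivial representation, then $B_1\sim JY$ and
$s_1=0$.
\end{stmt}

\begin{pf}
Put $\sigma_M=\sum_{h\in M}h$. On divisors one has
$\Nm_\vp\circ\,\vp^*=|M|$ and $\vp^*\circ\Nm_\vp=\sigma_M$. So the differential
of $\vp^*$ maps $T_0JX_M$ isomorphically onto $\sigma_MT=T^M$. Thus $\vp^*$ is an
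isogeny of $JX_M$ onto $JX[S_M]^0$, where $S_M=\{h-1:h\in M\}$, and Proposition
2.2 gives the first formula.

The same identities hold for $\psi\vp$ and $N$. They show that $(\psi\vp)^*$ has
injective differential and that
$$
\sigma_N\circ\vp^*=(\psi\vp)^*\circ\Nm_\psi\circ\Nm_\vp\circ\,\vp^*
=|M|\,(\psi\vp)^*\circ\Nm_\psi .
$$
So the differential of $\vp^*$ maps $T_0P(X_M/X_N)$ onto
$\{v\in T^M:\sigma_Nv=0\}$. Hence $P(X_M/X_N)\sim JX[S]^0$ for
$S=S_M\cup\{\sigma_N\}$. Finally $W_i[S]$ is the kernel of the surjective
$D_i$-linear map $\sigma_N:W_i^M\ra W_i^N$. It has dimension $s_i$, and
Proposition 2.2 applies again.
\end{pf}

\noindent
For each $k$ let $V_k$ be an irreducible complex constituent of
$W_k\otimes_\Q\C$.

\begin{stmt}{Corollary 3.4}
If $\dim V_k^M-\dim V_k^N$ equals $1$ for $k=i$ and $0$ for all $k\neq i$, then
$P(X_M/X_N)\sim B_i$.
\end{stmt}

\begin{pf}
The representation $W_k\otimes\C$ is a direct sum of Galois conjugates of $V_k$
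(see [S, Chapter 12]), say $c_k$ of them, counted with multiplicity. Hence
$$
s_k\dim_\Q D_k=c_k\,(\dim V_k^M-\dim V_k^N).
$$
Since $\dim_\Q D_k=\dim_\C\End_G(W_k\otimes\C)\geq c_k$, we get $0<s_i\leq1$, and
$s_k=0$ for $k\neq i$.
\end{pf}

\sect{4. Examples}

\noindent
In each example we fix one irreducible $\Q$-representation $W$ and drop the index
$i$. The corresponding isotypical component of $A$ is denoted by $A_W$.

\subsect{4.1. The dihedral groups}

\noindent
Let $G=\langle\rho,\tau:\rho^m=\tau^2=(\rho\tau)^2=1\rangle$, let $d\geq3$ be a
divisor of $m$, and let $\zeta$ be a primitive $d$-th root of unity with minimal
polynomial $\Phi_d$. The group acts irreducibly on $W=\Q(\zeta)$, with $\rho$
acting as multiplication by $\zeta$ and $\tau$ as complex conjugation. Here
$D=\Q(\zeta+\zeta^{-1})$, and for $w=1$ the vectors $w,\rho w$ form a $D$-basis.
Modulo $\Z[G](\tau-1)$ every element of $\Z[G]$ is a polynomial $f(\rho)$, and
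$f(\rho)w=f(\zeta)$. So the left ideal $I$ is generated by $\tau-1$ and
$\Phi_d(\rho)$. We obtain
$$
B=\{a\in A\;:\;\tau a=a,\ \Phi_d(\rho)a=0\}^0
$$
and the isogeny
$$
B\times B\lra A_W,\qquad(a,b)\mapsto a+\rho b .
$$
For $A=JX$ and $m=d=2p$ with $p>3$ prime, $B$ is the factor $B_5$ of
[LR, Section 4.4], given there as an example of a factor which is not the Prym
variety of an intermediate covering.

\subsect{4.2. The quaternion group}

\noindent
Let $G=Q_8$, with central involution $z$, act by left multiplication on the
rational Hamilton quaternions $W$. Then $D$ consists of the right
multiplications, so $n=1$. For $w=1$ the ideal $I$ is generated by $1+z$, and
hence
$$
A_W=B=\{a\in A\;:\;za=-a\}^0 .
$$
For $A=JX$ this is the Prym variety $P(X/X_{\langle z\rangle})$.

\vspace{0.8cm}
\begin{center}
{\bf References}
\end{center}
\begin{itemize}
\item[{[BL]}] Birkenhake, Ch., Lange, H.: Complex Abelian Varieties, 2nd edition,
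Grundlehren 302, Springer (2004).
\item[{[CLR]}] Carocca, A., Lange, H., Rodr\'{\i}guez, R. E.: Equations for
abelian subvarieties, arXiv:1904.02731.
\item[{[CR]}] Carocca, A., Rodr\'{\i}guez, R. E.: Jacobians with group actions
and rational idempotents, J. Algebra 306 (2006), 322--343.
\item[{[CW]}] Chevalley, C., Weil, A.: \"Uber das Verhalten der Integrale erster
Gattung bei Automorphismen des Funktionenk\"orpers, Abh. Math. Sem. Univ. Hamburg
10 (1934), 358--361.
\item[{[D]}] Donagi, R.: Decomposition of spectral covers, Ast\'erisque 218
(1993), 145--175.
\item[{[KS]}] Koberda, T., Silberstein, A. M.: Representations of Galois groups
on the homology of surfaces, arXiv:0905.3002.
\item[{[LP]}] Lange, H., Pauly, Ch.: Polarizations of Prym varieties for Weyl
groups via abelianization, J. Eur. Math. Soc. 11 (2009), 315--349.
\item[{[LR]}] Lange, H., Recillas, S.: Abelian varieties with group action,
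J. reine angew. Math. 575 (2004), 135--155. Numbers of statements refer to
arXiv:math/0106055.
\item[{[M]}] M\'erindol, J.-Y.: Vari\'et\'es de Prym d'un rev\^etement galoisien,
J. reine angew. Math. 461 (1995), 49--61.
\item[{[Ri]}] Ries, J.: The Prym variety for a cyclic unramified cover of a
hyperelliptic Riemann surface, J. reine angew. Math. 340 (1983), 59--69.
\item[{[Ro]}] Rojas, A. M.: Group actions on Jacobian varieties, Rev. Mat.
Iberoamericana 23 (2007), 397--420.
\item[{[S]}] Serre, J.-P.: Linear Representations of Finite Groups, Graduate
Texts in Mathematics 42, Springer (1977).
\end{itemize}
\end{document}
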